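\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zn}{\Z/n\Z}
\newcommand{\subgp}[1]{\langle #1\rangle}

\begin{document}
\title{On $2$-atoms and critical pairs in abelian groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hamidoune, Serra and
Z\'emor on $2$-atoms in finite abelian groups. We also shorten the passage
from this theorem to their description of the pairs with $|S+T|=|S|+|T|$
under a Chowla condition.
\end{abstract}

\section{Introduction}

For nonempty sets $S$ and $T$ in a group of prime order $p$, the
Cauchy--Davenport inequality reads
$$|S+T|\ge\min(p,|S|+|T|-1).$$
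Chowla \cite{Cho} extended it to cyclic groups, under a condition on the
orders of the elements of $S$. In the prime case, degenerate pairs aside,
Vosper \cite{Vos} showed that equality forces $S$ and $T$ to be arithmetic
progressions. Hamidoune and R{\o}dseth \cite{HR} went one step further: if
$|S+T|=|S|+|T|$, then both are progressions with at most one term removed.

Hamidoune's isoperimetric method \cite{H96} approaches such questions in a
finite abelian group $G$ by minimizing $|X+S|-|X|$ over the sets $X$ with
$|X|\ge k$ and $|X+S|\le|G|-k$. The minimum is written $\kappa_k(S)$, and the
smallest sets attaining it are the $k$-atoms of $S$. The main theorem of
\cite{HSZ} concerns $k=2$.

\begin{theorem}[Hamidoune, Serra and Z\'emor {\cite[Theorem 21]{HSZ}}]
\label{th:HSZ}
Let $S$ be a $2$-separable generating subset of a finite abelian group $G$,
with $0\in S$ and $|S|\ge3$. Suppose that
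$$m=\kappa_2(S)-|S|\le4\qquad\mbox{and}\qquad|S|<|G|-\binom{m+4}2.$$
Then every $2$-atom of $S$ containing $0$ is a subgroup or has two elements.
\end{theorem}

The case $m\le0$ is due to Hamidoune \cite{H00}, who later gave an easier
proof of it \cite[Theorem 24]{H08}. The case of prime order is due to Serra
and Z\'emor \cite{SZ}, and a shortened proof resting on the
Cauchy--Davenport inequality appears in \cite{HSZp}. For the full statement,
the only proof we know is the original one. It computes $\kappa_1$ and
$\kappa_2$ for Sidon sets, bounds the size of an exceptional atom $A$ by
$m+3$, and proves a ``Fainting Lemma'' about the layers
$(S+(i+1)A)\setminus(S+iA)$. It then sorts the cosets of $\subgp A$ into
three types and examines the possible numbers of each type.

Here we deduce Theorem \ref{th:HSZ} from the basic properties of atoms and
a single induction, Lemma \ref{lem:closed}. The idea of shrinking layers
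comes from \cite{SZ}. The new point is that no addition theorem is needed to
make them shrink: the induction provides, for every $a\in A$, a sum that can
only be formed with $a$. We thus need no isoperimetric numbers of Sidon
sets, no $1$-atoms and no bound on $|A|$. The study of the cosets comes down
to one inequality on integers of sum at most $7$.

In \cite{HSZ}, Theorem \ref{th:HSZ} serves to extend the
Hamidoune--R{\o}dseth Theorem to groups of order prime to $6$, under a weak
Chowla condition. More general descriptions of the pairs with
$|S+T|=|S|+|T|$, with longer proofs, were obtained by Grynkiewicz \cite{Gry}
and Hamidoune \cite{H11}. We reprove both forms of the extension given in
\cite{HSZ} (Corollary \ref{cor:iso} and Theorem \ref{th:pairs}). Like
\cite{HSZ} we use a $3$-atom, but we avoid the analysis made there of the
atoms of sets with three or four elements.

Section \ref{sec:iso} recalls the basic properties of atoms, with proofs.
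Section \ref{sec:closed} contains the induction, and Section \ref{sec:atoms}
completes the proof of Theorem \ref{th:HSZ}. Sections \ref{sec:prog} and
\ref{sec:pairs} are needed only for the application to critical pairs.

\section{Isoperimetric preliminaries}\label{sec:iso}

Throughout, $G$ is a finite abelian group. A coset is \emph{partial} for a
set $X$ if it meets $X$ without being contained in $X$.

Let $S$ generate $G$, with $0\in S$, and put $\partial(X)=|X+S|-|X|$. Call
$X$ \emph{$k$-admissible} if $|X|\ge k$ and $|X+S|\le|G|-k$. If such a set
exists, $S$ is \emph{$k$-separable}, and $\kappa_k(S)$ is the least value of
$\partial$ on $k$-admissible sets. The $k$-admissible sets attaining this
value are the \emph{$k$-fragments}, and those of least cardinality among them
are the \emph{$k$-atoms}. Translates of atoms are atoms. We write
$$X^\perp=-\bigl(G\setminus(X+S)\bigr).$$
The following facts are standard, see \cite{H96,HSZ}.

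\begin{lemma}\label{lem:atoms}
Let $A$ be a $k$-atom of $S$ containing $0$, and let $F$ be a $k$-fragment.
\begin{itemize}
\item[(i)] $F^\perp$ is a $k$-fragment. In particular $|F^\perp|\ge|A|$.
\item[(ii)] A translate of $A$ with at least $k$ elements in $F$ is contained
in $F$.
\item[(iii)] If all nonzero elements of $G$ have order at least $k$, then
either $A$ is a subgroup or $|A\cap(A+g)|<k$ for all $g\ne0$. In particular
$A$ is a subgroup when $k=1$.
\item[(iv)] If $|A|>k$, every element of $S+A$ has at least two
representations $s+a$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_k(S)$.

(i) The set $F^\perp+S$ misses $-F$. So $F^\perp$ is admissible and
$\partial(F^\perp)\le|G|-|F|-|F^\perp|=\kappa$.

(ii) It suffices to treat $A$ itself. Since
$(A\cap F)+S\subset(A+S)\cap(F+S)$, we have
$$\partial(A\cap F)+\partial(A\cup F)\le2\kappa.$$
As $A\cap F$ is admissible, $\partial(A\cup F)\le\kappa$. By (i),
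$$|(A\cup F)+S|\le|A|+|F|-k+\kappa=|G|-k+|A|-|F^\perp|\le|G|-k.$$
So $A\cup F$ is admissible too, and $\partial(A\cap F)\le\kappa$. The
minimality of $A$ gives $A\cap F=A$.

(iii) If $|A\cap(A+g)|\ge k$ for some $g\neq0$, then $A+g=A$ by (ii). For
every $a\in A$ the set $A\cap(A+a)$ then contains $a+\subgp g$, so $A+a=A$ by
(ii) again. Thus $A$ is a subgroup.

(iv) If $s+a$ had no other representation, $A\setminus\{a\}$ would be a
smaller fragment.
\end{proof}

\section{Closed sets}\label{sec:closed}

In this section we fix a set $A\subset G$ with $0\in A$ and $|A|\ge3$, and we
put $Q=\subgp A$ and $e=|A|-3$. Call a set $C$ \emph{closed} if it contains
every translate of $A$ that it meets in at least two elements. Cosets of $Q$
are closed, and so are translates and intersections of closed sets. Put
$$p(C)=|C+A|-|C|-e.$$

The example to keep in mind is $A=\{(0,0),(1,0),(0,1)\}$ in a large group
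$(\zn)^2$, with $C$ the triangle $\{(x,y):x,y\ge0,\ x+y<d\}$. Here
$p(C)=d+1$ and $|C|=\binom{d+1}2$. The elements in part (i) below are the
three corners of $C+A$.

\begin{lemma}\label{lem:closed}
Let $C$ be a nonempty closed set containing no coset of $Q$.
\begin{itemize}
\item[(i)] For each $a\in A$, some element of $C+a$ lies in no $C+b$ with
$b\in A\setminus\{a\}$.
\item[(ii)] We have $p(C)\ge2$ and $|C|\le\binom{p(C)}2$. If $|C|\ge|A|$,
then $|C|+e\le\binom{p(C)}2$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|C|$. Let $C'=\{x:x+A\subset C\}$. Since $C$ is closed,
\begin{equation}\label{eq:inner}
C'=(C-a)\cap(C-b)\qquad\mbox{for any two distinct }a,b\in A.
\end{equation}
So $C'$ is a closed subset of $C$. It is a proper subset, since $C+A=C$ would
make $C$ a union of cosets of $Q$. Put $d=|C|-|C'|\ge1$.

(i) If $C'$ is empty, the sets $C+a$ are pairwise disjoint by
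\eqref{eq:inner}. Otherwise, the induction hypothesis gives $z\in C'+a$ lying
in no other $C'+b$. Then $z\in C$, and $z+a$ is the element we want. Indeed,
if $z+a\in C+b$ with $b\ne a$, then $z-b\in(C-a)\cap(C-b)=C'$, contrary to
the choice of $z$.

(ii) By \eqref{eq:inner}, two of the sets $C+a$ together cover $|C|+d$
elements. By (i), each of the other $e+1$ adds at least one more. Hence
$p(C)\ge d+1\ge2$, and
$$\binom{p(C)}2\ge d+\binom d2.$$
If $C'$ is empty, then $|C|=d$, and $|C|\ge|A|$ implies
$e\le d-3\le\binom d2$. Both bounds follow. If $C'$ is not empty, then
$C'+A\subset C$ gives $p(C')+e\le d$, and by induction
\[
|C|+e=d+|C'|+e\le d+\binom{p(C')}2+e\le d+\binom{p(C')+e}2\le d+\binom d2.
\qedhere
\]
\end{proof}

\section{Structure of $2$-atoms}\label{sec:atoms}

We prove Theorem \ref{th:HSZ} in the following form, which also records that
no condition on $|S|$ is needed when $m<0$.

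\begin{theorem}\label{th:main}
Let $0\in S$ be a $2$-separable generating subset of $G$ with
$m=\kappa_2(S)-|S|\le4$. Suppose that a $2$-atom $A$ of $S$ containing $0$
has at least three elements and is not a subgroup. Then $m\ge0$ and
$|S|\ge|G|-\binom{m+4}2$.
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{sec:closed}, so that
$$|S+A|-|S|=|A|+m=e+m+3.$$
Let $C=A^\perp$. By Lemma \ref{lem:atoms}(i) and (ii), $C$ is closed and
$|C|\ge|A|$. By the definition of $C$, the set $C+A$ misses $-S$.

\medskip\noindent{\it Case 1.} $S+Q=G$.

Then $-S$ meets every coset of $Q$, so $C$ contains none. Moreover
$$|C+A|-|C|\le|G|-|S|-|C|=|S+A|-|S|,$$
that is, $p(C)\le m+3$. Lemma \ref{lem:closed} gives $p(C)\ge3$, because
$|C|\ge3$. So $m\ge0$, and by the same lemma
$$|G|-|S|=|C|+e+m+3\le\binom{m+3}2+m+3=\binom{m+4}2.$$

\noindent{\it Case 2.} $S+Q\ne G$.

We show that this cannot happen. Let $R_1,\dots,R_t$ be the cosets of $Q$
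that are partial for $S+A$. Put $S_i=S\cap R_i$, $C_i=C\cap(-R_i)$ and
$p_i=p(C_i)$. Lemma \ref{lem:closed} applies to each $C_i$. We have
$|C_i|=|Q|-|S_i+A|$ and $|C_i+A|\le|Q|-|S_i|$, so
\begin{equation}\label{eq:pi}
p_i+e\le|S_i+A|-|S_i|.
\end{equation}
The subgroup $Q$ is $2$-admissible, so $\partial(Q)\ge\partial(A)$. Hence
\begin{equation}\label{eq:Q}
\sum_{i=1}^t|C_i|=|S+Q|-|S+A|\ge|Q|-|A|>0.
\end{equation}
Thus $t\ge1$, and summing \eqref{eq:pi} gives $p_1+\dots+p_t\le m+3\le7$.
Number the cosets so that $p_1$ is the largest of the $p_i$.

Fix $s\in S_1$. By Lemma \ref{lem:atoms}(iv), each element of $s+A$ lies in
another translate $s'+A$ with $s'\in S_1$. By Lemma \ref{lem:atoms}(iii), no
$s'$ serves twice. Hence $|S_1|\ge|A|+1$. Subtracting $|C_1|$ from
\eqref{eq:Q} and using \eqref{eq:pi}, we obtain
\begin{equation}\label{eq:final}
\sum_{i=2}^t\binom{p_i}2\ge\sum_{i=2}^t|C_i|\ge|S_1+A|-|A|\ge p_1+1.
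\end{equation}
But the $p_i$ are at least $2$ and have sum at most $7$. If $p_1=2$, the left
side of \eqref{eq:final} is at most $2$. If $p_1\ge3$, the list
$(p_2,\dots,p_t)$ is empty or is one of $(2)$, $(3)$, $(2,2)$, and the left
side is at most $3$. Either way \eqref{eq:final} fails.
\end{proof}

\noindent{\bf Remark.} The hypothesis $m\le4$ is used only to refute
\eqref{eq:final}. In a group of prime order only Case 1 occurs, and we
recover the result of \cite{SZ} for every $m$. The counterexample with $m=5$
given in \cite{HSZ} has $t=4$ and all $p_i=2$, so it attains equality in
\eqref{eq:final}.

\section{Progressions with one term missing}\label{sec:prog}

From now on, a \emph{progression} is an arithmetic progression whose
difference generates the group. A set $X$ is a \emph{near-progression} if it
lies in a progression with at most $|X|+1$ terms. In the language of
\cite{HSZ}, it is then a progression or a quasi-progression. In $\zn$, an
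\emph{interval} is a progression of difference $1$. The \emph{runs} of a set
are its maximal intervals, and its \emph{gaps} are the runs of its
complement.

For $r\in G$ we write
$$c_r(X)=|X+\{0,r\}|-|X|=|X|-|X\cap(X+r)|.$$
At most $c_r(X)$ cosets of $\subgp r$ are partial for $X$. For a proper
subset $X$ of $\zn$, $c_1(X)$ is the number of runs. The next statement is a
known consequence of the description of $2$-atoms.

\begin{corollary}\label{cor:vosper}
Let $0\in X$ be a $2$-separable generating subset of $G$ with
$\kappa_2(X)<|X|$. Then $X$ is a progression, or $|X+H|<|X|+|H|$ for some
proper nonzero subgroup $H$.
\end{corollary}

\begin{proof}
Take a $2$-atom containing $0$. If it is a subgroup, it serves as $H$.
Otherwise it is a pair $\{0,r\}$ by Theorem \ref{th:main}, and $c_r(X)\le1$.
If $r$ generates $G$, then $X$ is a progression. If not, take $H=\subgp r$.
\end{proof}

\begin{lemma}\label{lem:interval}
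Let $X,Y\subset\zn$ be nonempty, with $X$ an interval and $X+Y\ne\zn$. Then
$|X+Y|\ge|X|+|Y|-1$. If equality holds and $|X|\ge2$, then $Y$ is an
interval. If $|X+Y|=|X|+|Y|$ and $|X|\ge3$, then $Y$ is a near-progression of
difference $1$.
\end{lemma}

\begin{proof}
We have $|X+Y|-|Y|=\sum\min(g,|X|-1)$, the sum being over the lengths $g$ of
the gaps of $Y$. Since $X+Y\ne\zn$, one term equals $|X|-1$. In the two
special cases the other terms add up to $0$ and to $1$ respectively.
\end{proof}

The next lemma is a case of \cite[Lemma 25]{HSZ}, and we follow the argument
given there.

\begin{lemma}\label{lem:transfer}
Let $n$ be odd, and let $S,T\subset\zn$ satisfy $|S|\ge4$, $|T|\ge3$ and
$|S+T|=|S|+|T|\le n-4$. If $S$ is a near-progression of difference $1$, then
so is $T$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:interval} we may assume that $S$ is not an interval. After
a translation, and a change of sign of both sets if necessary,
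$S=[0,s]\setminus\{j\}$ with $s=|S|$ and $2\le s/2\le j<s$. The gaps of $T$
contain exactly $s$ elements of $S+T$ in all, and a gap of length $g$
contains at least $\min(g,j-1)\ge1$ of them.

Suppose that some gap has length at least $s$. It contains at least $s-1$
sums, so there is at most one other gap, and that gap contains just one sum.
We are done unless it exists and has length at least $2$. In that case $j=2$
and $S=\{0,1,3,4\}$. The second gap must then be $\{x+1,x+2\}$, with $x\in T$
and $x+2\notin S+T$, so $x-1\notin T$. The run preceding the long gap
therefore has $|T|-1\ge2$ elements. This puts four sums in the long gap, one
too many.

Suppose now that all gaps are shorter than $s$. If $y\notin S+T$, then
$[y-s,y]\cap T=\{y-j\}$. So $\{y-j\}$ is a run of $T$, followed by a gap of
length at least $j$. There are at least four such $y$, whence
$4(j-1)\le s\le2j$. It follows that $j=2$ and $s=4$, that there are exactly
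four such $y$, and that $T$ has no other runs. Then $n=|S|+|T|+4=12$, which
is not odd.
\end{proof}

Our last lemma involves a dilation by $2$, a device also applied to sets with
two runs in \cite{HSZp}.

\begin{lemma}\label{lem:runs}
Let $n$ be odd, and let $S,A\subset\zn$ satisfy $|A|\ge3$ and
$|S+A|=|S|+|A|$. If each of $S$, $A$ and $S+A$ has exactly two runs, then $S$
is a near-progression.
\end{lemma}

\begin{proof}
Denote the runs of $S$, $A$ and $S+A$ by $S_i$, $A_i$ and $R_i$, $i=1,2$.
Each $S_i+A_j$ is an interval with $|S_i|+|A_j|-1$ elements, contained in
$R_1$ or in $R_2$.

Suppose that some $S+A_j$ lies in a single run, say $S+A_1\subset R_1$. Then
$|R_2|\ge|A_2|$, so $|R_1|\le|S|+|A_1|$. Thus $S$ lies in the interval
$\{x:x+A_1\subset R_1\}$, which has at most $|S|+1$ elements.

We may now assume that $S_1+A_j$ and $S_2+A_j$ lie in different runs for each
$j$. The sets $S_1+A$ and $S_2+A$ meet, since by Lemma \ref{lem:interval}
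their sizes add up to at least $|S|+2|A|-2>|S+A|$. So we can number the runs
in such a way that
$$R_j=(S_1+A_j)\cup(S_2+A_{3-j}),\qquad j=1,2.$$
The smallest interval of $\Z$ containing $I=[x,x']$ and $J=[y,y']$ has
cardinality
\begin{equation}\label{eq:hull}
\tfrac12\bigl(|I|+|J|+|x-y|+|x'-y'|\bigr).
\end{equation}
Identify $R_j$ with an interval of $\Z$. Let $\alpha_j$ be the first element
of $S_1+A_j$ minus that of $S_2+A_{3-j}$, and define $\beta_j$ likewise with
last elements. Adding \eqref{eq:hull} for $R_1$ and $R_2$ gives
$\sum_j(|\alpha_j|+|\beta_j|)=4$. Put $\alpha=\alpha_1+\alpha_2$ and
$\beta=\beta_1+\beta_2$, and let $s_i$ be the first element of $S_i$. Then
$$|\alpha|+|\beta|\le4,\qquad\alpha\equiv2(s_1-s_2)\pmod n,\qquad
\beta-\alpha=2(|S_1|-|S_2|).$$
The bijection $x\mapsto2(x-s_2)$ maps $S$ into
$[\alpha,\alpha+2|S_1|-2]\cup[0,2|S_2|-2]$. By \eqref{eq:hull}, this union
lies in an interval with $\frac12(2|S|-2+|\alpha|+|\beta|)\le|S|+1$ elements.
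\end{proof}

\section{Critical pairs beyond Chowla and Vosper}\label{sec:pairs}

In this section $\gcd(|G|,6)=1$, so that nonzero subgroups and nonzero
quotients of $G$ have at least five elements. We write
$X^*=X\setminus\{0\}$. Our first result requires no Chowla condition. A
closely related statement, for $|S|\le(|G|-4)/2$, is \cite[Theorem 2]{H11}.

\begin{proposition}\label{prop:near}
Let $0\in S$ be a $3$-separable generating subset of $G$ with
$4\le|S|\le|G|-7$ and $\kappa_3(S)\le|S|$. Then $S$ is a near-progression, or
$|S+H|\le|S|+|H|$ for some proper nonzero subgroup $H$.
\end{proposition}

\begin{proof}
Suppose that neither conclusion holds. As $\kappa_2(S)\le\kappa_3(S)$,
Corollary \ref{cor:vosper} gives $\kappa_2(S)=\kappa_3(S)=|S|$. No subgroup
is a $2$-atom or a $3$-atom. By Theorem \ref{th:main} there is a $2$-atom
$\{0,r\}$, and writing $c=c_r$ we have $c(S)=2$.

Let $A$ be a $3$-atom containing $0$, and put $\Sigma=S+A$ and
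$D=G\setminus\Sigma$. Then $|\Sigma|=|S|+|A|$. Since $|D|\ge|A|$ and
$|D|+|A|\ge7$, we have $|D|\ge4$. By Lemma \ref{lem:interval}, $A$ is not a
progression. By Lemma \ref{lem:atoms}(iii), $|A\cap(A+g)|\le2$ for all
$g\ne0$.

\medskip\noindent{\bf Claim 1.} {\it $A$ generates $G$, and
$\kappa_2(A)\ge|A|$.}\medskip

Suppose that $A$ meets two cosets of a subgroup $H$ of order $h\ge5$, in $x$
and $y$ elements. Counting differences gives $x(x-1)+y(y-1)\le2(h-1)$. If
$x+y>h$, the left side would be at least $(h+1)(h-1)/2\ge3(h-1)$. So
$x+y\le h$, and
\begin{equation}\label{eq:AH}
|A+H|\ge|A|+|H|\quad\mbox{for every nonzero subgroup $H$ not containing }A.
\end{equation}
Let $K=\subgp A$. In the group $K$, the set $A$ has a $1$-atom that is a
proper subgroup, so $\kappa_1(A)\ge|A|-1$ by \eqref{eq:AH}. Hence each coset
of $K$ that is partial for $\Sigma$ contains at least $|A|-1$ of the $|A|$
elements of $\Sigma\setminus S$. There is thus at most one such coset, and it
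contains at least $|A|$ elements of $\Sigma$. Therefore
$|S+K|\le|\Sigma|+|K|-|A|=|S|+|K|$, which forces $K=G$. The set $S$ shows
that $A$ is $2$-separable, and Corollary \ref{cor:vosper} with \eqref{eq:AH}
gives $\kappa_2(A)\ge|A|$.

\medskip\noindent{\bf Claim 2.} {\it $c(A)\le c(\Sigma)\le2$, and
$|A|\le4$.}\medskip

The set $S'=S\cap(S+r)$ has $|S|-2\ge2$ elements, and
$S'+A\subset\Sigma\cap(\Sigma+r)$. By Claim 1,
$$|A|\le|S'+A|-|S'|\le|A|+2-c(\Sigma).$$
So $c(\Sigma)\le2$. Since $|D|\ge4$, the set $A+\{0,r\}$ is then
$2$-admissible for $S$, and
$$|S|\le\partial(A+\{0,r\})=|S|+c(\Sigma)-c(A).$$
Finally $|A|=c(A)+|A\cap(A+r)|\le4$, and the claim is proved.

\medskip
Let $H=\subgp r$. If $H=G$, identify $G$ with $\zn$ so that $r=1$. As $A$ is
not a progression, each of $S$, $A$ and $\Sigma$ has two runs, and Lemma
\ref{lem:runs} gives a contradiction.

So $H\ne G$. By the two claims, $A=A_0\cup A_1$ with $A_0\subset H$ and
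$x\in A_1\subset x+H$, where $x$ generates $G/H$. Since $|G/H|\ge5$, if a set
$X$ meets at least two cosets of $H$, then $X+\{0,x\}$ meets at least three.
In particular $\Sigma$ meets at least three, and as $c(\Sigma)\le2$ it
contains a whole coset $R$.

Suppose that $S$ misses a coset, say $R+ix$ with $0\le i<|G/H|$. For each
$y\in R$, the first of $y,y+x,\dots,y+ix$ that is not in $S$ belongs to
$\Sigma\setminus S$. These elements are distinct, so $|A|\ge|H|\ge5$, against
Claim 2.

Hence $S$ meets every coset, and $G\setminus S$ lies in at most $c(S)=2$
cosets. Now $G\setminus S$ contains $D-A\supset D\cup(D-x)$, so $D$ is a
proper subset of a single coset. Since $c(A)<|A|$, one of the $A_i$ contains
two elements differing by $r$. Therefore
$$|D|+|A|=|G\setminus S|\ge|D-A_0|+|D-A_1|\ge2|D|+1,$$
which contradicts $|D|\ge|A|$.
\end{proof}

The Chowla condition enters through the following observation.

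\begin{lemma}\label{lem:chowla}
Let $0\in X$ generate $G$, and let $H$ be a proper subgroup. If all elements
of $X^*$ have order greater than $|X+H|-|H|$, then $|X^*+H|=|X+H|-|H|$.
\end{lemma}

\begin{proof}
Since $X$ meets at least two cosets, $|H|\le|X+H|-|H|$. So $X^*$ misses $H$.
\end{proof}

A set is \emph{periodic} if it is a union of cosets of a nonzero subgroup,
and \emph{quasi-periodic} if it is a periodic set with one element removed.

\begin{corollary}[{\cite[Theorem 28]{HSZ}}]\label{cor:iso}
Let $S$ be as in Proposition \ref{prop:near}, with $\kappa_3(S)=|S|$, and
suppose that all elements of $S^*$ have order greater than $|S|$. Then $S$ is
a near-progression but not a progression, or $S^*$ is quasi-periodic.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:near} and Lemma \ref{lem:chowla}, either $S$ is a
near-progression or $|S^*+H|\le|S^*|+1$ for a nonzero subgroup $H$. If $S$
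were a progression, or if $S^*+H=S^*$, then three consecutive terms of $S$,
or three elements of $H$, would show that $\kappa_3(S)<|S|$.
\end{proof}

\begin{theorem}[{\cite[Theorem 29]{HSZ}}]\label{th:pairs}
Let $\gcd(|G|,6)=1$. Let $0\in S$ generate $G$, with $|S|\ge4$ and all
elements of $S^*$ of order greater than $|S|$. Let $Q$ be maximal among the
subgroups with $|S^*+Q|\le|S^*|+1$, and let $\sigma:G\to G/Q$ be the quotient
map. Suppose that $|T|\ge3$ and $|S+T|=|S|+|T|\le|G|-4$.
\begin{itemize}
\item[(i)] If $Q=\{0\}$, then $S$ and $T$ are near-progressions with a common
difference.
\item[(ii)] If $Q\ne\{0\}$, $|\sigma(T)|\ge2$ and $|\sigma(S+T)|\le|G/Q|-2$,
then $\sigma(S)$ and $\sigma(T)$ are progressions with a common difference.
The part $T_1$ of $T$ above one of the ends of $\sigma(T)$ satisfies
$|(T\setminus T_1)+Q|\le|T\setminus T_1|+1$. If $0$ is not an end of
$\sigma(S)$, then $|T+Q|\le|T|+1$.
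\end{itemize}
\end{theorem}

\begin{proof}
(i) The existence of $T$ shows that Proposition \ref{prop:near} applies.
Its second conclusion is excluded by Lemma \ref{lem:chowla} and the
maximality of $Q$. So $S$ is a near-progression, and Lemma
\ref{lem:transfer} takes care of $T$.

(ii) Put $\Sigma=S+T$, $q=|Q|$, $k=|\sigma(S^*)|$ and
$\varepsilon=|S^*+Q|-|S^*|\in\{0,1\}$. Then $|S|=kq+1-\varepsilon\ge q$, so
$S\cap Q=\{0\}$ and $|\sigma(S)|=k+1$. Let $H$ be a $1$-atom of $S$
containing $0$. It is a proper subgroup with
$\partial(H)\le\partial(\{0\})=|S|-1$, so Lemma \ref{lem:chowla} gives
$\kappa_1(S)=|S^*+H|\ge|S|-1$.

As in \cite{HSZ}, we first check that no coset $R$ of $Q$ disjoint from $T$
is partial for $\Sigma$. Otherwise $\Sigma\cap R$ is a union of translates
$x+P$, $x\in T$, where $P$ is the part of $S^*$ in its only partial coset and
$|P|=q-1$. Only one $x$ occurs, because two would fill $R$. Then
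$\partial(T\setminus\{x\})\le|S|+1-(q-1)<\kappa_1(S)$, which is impossible.

Since $|\Sigma\setminus T|=|S|<(k+1)q$, it follows that
$|\sigma(\Sigma)|\le|\sigma(T)|+k$, and so $\kappa_2(\sigma(S))\le k$. The
elements of $\sigma(S^*)$ have order greater than $|S|/q\ge k$, and
$\sigma(S^*)$ is not periodic, by the maximality of $Q$. Corollary
\ref{cor:vosper} and Lemma \ref{lem:chowla}, applied in $G/Q$, show that
$\sigma(S)$ is a progression, of difference $d$ say. By Lemma
\ref{lem:interval}, $|\sigma(\Sigma)|=|\sigma(T)|+k$ and $\sigma(T)$ is a
progression of difference $d$. Consequently
\begin{equation}\label{eq:holes}
|\Sigma\cap(T+Q)|-|T|=|S|-kq=1-\varepsilon.
\end{equation}

Choose the sign of $d$ so that $d\in\sigma(S)$. Let $T_1,\dots,T_l$ be the
parts of $T$ above the successive terms of $\sigma(T)$, and put
$\Sigma_i=\Sigma\cap(T_i+Q)$ and $S_\pm=S\cap\sigma^{-1}(\pm d)$. For $i\ge2$
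we have $\Sigma_i\supset T_{i-1}+S_+$. So $|\Sigma_i|\ge q-\varepsilon$, and
\eqref{eq:holes} gives $|T_i|\ge q-1\ge2$. This in turn makes $\Sigma_i$ a
whole coset for $i\ge3$. Thus $\Sigma$ misses at most $\varepsilon$ elements
of $(T\setminus T_1)+Q$, and by \eqref{eq:holes} $T$ misses at most one.

If $0$ is not an end of $\sigma(S)$, then $|S_-|\ge q-1$, and
$\Sigma_1\supset T_2+S_-$ is a whole coset too. The same count then applies
to $T+Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cho} I. Chowla, A theorem on the addition of residue classes:
application to the number $\Gamma(k)$ in Waring's problem,
{\it Proc. Indian Acad. Sci.} 2 (1935), 242--243.

\bibitem{Gry} D. J. Grynkiewicz, A step beyond Kemperman's structure theorem,
{\it Mathematika} 55 (2009), 67--114. arXiv:0710.1041.

\bibitem{H96} Y. O. Hamidoune, An isoperimetric method in additive theory,
{\it J. Algebra} 179 (1996), 622--630.

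\bibitem{H00} Y. O. Hamidoune, Some results in additive number theory I: the
critical pair theory, {\it Acta Arith.} 96 (2000), 97--119.

\bibitem{H08} Y. O. Hamidoune, Some additive applications of the
isoperimetric approach, {\it Ann. Inst. Fourier} 58 (2008), 2007--2036.
Numbering as in arXiv:0706.0635.

\bibitem{H11} Y. O. Hamidoune, A structure theory for small sum subsets,
{\it Acta Arith.} 147 (2011), 303--327. Numbering as in arXiv:0811.3061.

\bibitem{HR} Y. O. Hamidoune and {\O}. J. R{\o}dseth, An inverse theorem mod
$p$, {\it Acta Arith.} 92 (2000), 251--262.

\bibitem{HSZp} Y. O. Hamidoune, O. Serra and G. Z\'emor, On the critical pair
theory in $\Z/p\Z$, {\it Acta Arith.} 121 (2006), 99--115.
arXiv:math/0507561.

\bibitem{HSZ} Y. O. Hamidoune, O. Serra and G. Z\'emor, On the critical pair
theory in abelian groups: beyond Chowla's Theorem, {\it Combinatorica} 28
(2008), 441--467. Numbering as in arXiv:math/0603478.

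\bibitem{SZ} O. Serra and G. Z\'emor, On a generalization of a theorem by
Vosper, {\it Integers} 0 (2000), A10.

\bibitem{Vos} A. G. Vosper, The critical pairs of subsets of a group of prime
order, {\it J. London Math. Soc.} 31 (1956), 200--205.

\end{thebibliography}
\end{document}
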